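\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\FL}{\mathfrak L}
\newcommand{\erz}[1]{\langle #1\rangle}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Pot}{\operatorname{Pot}}
\newcommand{\step}[1]{\medskip\noindent(#1)\ }
\newenvironment{subproof}{\begin{proof}}{\end{proof}}
\setlist[enumerate,1]{label=(\alph*)}

\begin{document}

\begin{center}
{\Large\textbf{Affine actions and $L_9$-free groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
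\end{center}

\medskip\noindent
\textbf{Abstract:} We give a short proof of the classification of the finite
$L_9$-free groups, which is due to Toborg, Waldecker and Tietze.

\section*{Introduction}

Forbidding a sublattice is a classical way of singling out a class of lattices,
and hence a class of groups. Given a lattice $L$, a group is \textbf{$L$-free}
when no sublattice of its subgroup lattice is isomorphic to $L$. Excluding the
pentagon $L_5$ gives the modular groups, which Iwasawa \cite{Iwasawa} determined
in the finite case.

The pentagon lies in $L_{10}$, the subgroup lattice of the dihedral group $D_8$
of order $8$, and the lattices between these two have been treated one after
another. Bagi\'nski and Sakowicz \cite{BS} excluded $L_6$ and $L_7$
simultaneously, and Schmidt \cite{Lfree} excluded them separately. Andreeva,
Schmidt and Toborg \cite{AST} dealt with $L_8$ and $M_8$, and P\"olzing and
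Waldecker \cite{PW} with $M_9$. Our subject is the lattice $L_9$, which remains
when one non-central subgroup of order $2$ is deleted from $L_{10}$:

\begin{center}
\begin{tikzpicture}[scale=0.9]
\coordinate[label=below:$E$] (E) at (0,0);
\coordinate[label=left:$S$] (S) at (-2.2,1);
\coordinate[label=left:$T$] (T) at (-1.1,1);
\coordinate[label=below right:$D$] (D) at (0,1);
\coordinate[label=right:$U$] (U) at (1.5,1);
\coordinate[label=above left:$A$] (A) at (-1.3,2);
\coordinate[label=right:$B$] (B) at (0,2);
\coordinate[label=above right:$C$] (C) at (1.3,2);
\coordinate[label=above:$F$] (F) at (0,3);
\foreach \x in {E,S,T,D,U,A,B,C,F} \fill (\x) circle (2.2pt);
\draw[thick] (E)--(S)--(A)--(F)--(C)--(U)--(E)--(T)--(A)--(D)--(C)
             (E)--(D)--(B)--(F);
\end{tikzpicture}
\end{center}

Toborg, Waldecker and Tietze \cite{TWT} described the finite $L_9$-free groups by
means of a class $\FL$ of semidirect products $N\rtimes K$, which we recall in
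Definition~\ref{def:class}. As in their paper, the point of departure is
Schmidt's structure theorem for $L_{10}$-free groups (Theorem~\ref{thm:schmidt}).
Everything else that we quote is textbook material.

Our strategy is as follows. Two general constructions of $L_9$
(Lemmas~\ref{lem:diamond} and~\ref{lem:module}) yield the first three of the four
conditions that define $\FL$. Once these hold, each Sylow subgroup of $N$ that is
not centralised by $K$ gives an affine space on which the whole group acts. A
subgroup determines a subspace of each of these spaces, and the subspaces control
intersections and joins. So we can examine an arbitrary copy of $L_9$ one prime at
a time, by a fixed point argument where the action is irreducible and by counting
dimensions where it is scalar. The copy then visibly violates the fourth
condition. There is no minimal counterexample, and there is no need to prove that
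$\FL$ is closed under subgroups or quotients. In this way we obtain the full
result of \cite{TWT}:

\begin{mainthm}
The finite $L_9$-free groups are precisely the groups in $\FL$.
\end{mainthm}

Besides the theorem and the definitions, we owe the following to \cite{TWT}: the
criterion in Lemma~\ref{lem:recognise} (their Lemma~3.5), the nine subgroups in
the proof of Theorem~\ref{thm:first} (their Lemma~6.3), and the pattern by which
$H$, $J$ and $L$ are chosen at the very end (from their Theorem~8.1). Our two
constructions generalise their Lemmas~3.6 and~3.7 and absorb the cases of their
Lemmas~4.12 and~4.14 that are needed. Forerunners of the affine description are
their Lemmas~7.8 and~7.9. The statements in Section~\ref{sec:few} also appear in
\cite{TWT}, where they rest in part on \cite{Lfree} and \cite{L10}; here they are
proved directly.

\section{Notation and quoted results}

Groups are finite, and $p,q,r$ are primes. We write $L(G)$ for the subgroup
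lattice of $G$ and call $G$ \textbf{modular} if $L(G)$ is. By $\Pot_K(H)$ we mean
the group of elements of $K$ that normalise every subgroup of $H$. On an
elementary abelian group, which we often regard as a vector space, such elements
act as \textbf{scalars}; the identity counts as a scalar. A group $X$ acts
\textbf{semiregularly} on $D$ if $C_D(x)=1$ for all $x\in X^\#$.

Sections of $L_9$-free groups are $L_9$-free. We use this without comment, along
with the theorems of Maschke and Schur--Zassenhaus and the basic facts on coprime
action (see \cite{KS}). Recall also that if a cyclic group $Q$ acts faithfully and
irreducibly on an elementary abelian $p$-group $V$, then it acts semiregularly,
its centraliser in $\operatorname{End}(V)$ is a field of order $|V|$ generated by
$Q$, and $\dim V$ is the order of $p$ modulo $|Q|$.

\begin{thm}[{Schmidt \cite[Corollary C]{L10}}]\label{thm:schmidt}
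An $L_{10}$-free group $G$ has normal Hall subgroups $N_1\le N_2$ with $N_1$
nilpotent, $N_2/N_1$ a $2$-group and $G/N_2$ metacyclic.
\end{thm}

Since $L_9$ is a sublattice of $L_{10}$ and metacyclic groups are supersoluble,
every $L_9$-free group has a Sylow tower. This consequence is all that we use.

\begin{thm}[{Iwasawa; see \cite[2.3.1--2.3.3]{Schmidt}}]\label{thm:iwasawa}
Let $P$ be a $p$-group.
\begin{enumerate}
\item $P$ is modular if and only if any two of its subgroups permute, and also if
and only if no section of $P$ is $D_8$ or non-abelian of order $p^3$ and exponent
$p$.
\item If $P$ is modular, then either $P$ is the direct product of $Q_8$ and an
elementary abelian $2$-group, or $P=M\erz b$ with $M$ abelian and normal and
$m^b=m^{1+p^s}$ for all $m\in M$. Here $s\ge1$, and $s\ge2$ if $p=2$.
\end{enumerate}
\end{thm}

In the second case of (b), every subgroup $X$ satisfies $X'\le X^{p^s}$, because
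$X'=[X\cap M,x]$ for an element $x$ that generates $X$ modulo $X\cap M$.

\section{Battens and the class $\FL$}

The three definitions in this section are those of \cite{TWT}.

\begin{definition}
A \textbf{batten} is a cyclic group of prime power order, a group $Q_8$, or a group
$W=R\rtimes Q$ with $|R|=r$, with $Q$ a cyclic $q$-group for some $q\ne r$, and
with $C_Q(R)=\Phi(Q)\ne1$. In the last case we put $\mathcal B(W):=R$, and we note
that $W'=R$ and $Z(W)=\Phi(Q)$. A \textbf{batten group} $K$ is a direct product of
battens of pairwise coprime orders, and these factors are the \textbf{battens of
$K$}.
\end{definition}

\begin{definition}\label{def:avoid}
A coprime, non-trivial action of a batten $W$ on a $p$-group $P$ \textbf{avoids
$L_9$} in the following situations.
\begin{enumerate}
\item $W$ is cyclic and one of the following holds.
\begin{itemize}[leftmargin=4em]
\item[(std)] $P=[P,W]$ is elementary abelian, and each subgroup of $W$ acts on it
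irreducibly or by scalars.
\item[(cent)] $P$ is abelian, $C_P(W)$ is a non-trivial cyclic $2$-group, $[P,W]$
is elementary abelian, and each subgroup of $W$ acts on $[P,W]$ irreducibly or
trivially.
\item[(hamil)] $P=[P,W]\times I$ with $[P,W]\cong Q_8$ and $|I|\le2$, and $W$ is a
$3$-group with $[P,W]W/Z([P,W]W)\cong\mathrm{Alt}_4$.
\end{itemize}
\item $W\cong Q_8$ acts faithfully, $|P|=p^2$ and $p\equiv3\pmod4$.
\item $W$ is not nilpotent, $[P,Z(W)]\neq1$, and one of the following holds.
\begin{itemize}[leftmargin=4em]
\item[(Cy)] $\mathcal B(W)$ centralises $P$, and the other Sylow subgroups of $W$
act on $P$ avoiding $L_9$.
\item[(NN)] $P$ is elementary abelian of order $p^{|W:\mathcal B(W)Z(W)|}$, the
Sylow subgroups of $W$ act irreducibly, and $Z(W)$ acts by scalars.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{rem}\label{rem:avoid}
In case (b), $P$ is not cyclic, because its automorphism group is non-abelian. The
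involution of $W$ is a commutator, so it has determinant $1$ and inverts $P$. Hence
$W$ is semiregular, and its elements of order $4$ act irreducibly as $4\nmid p-1$.

In case (hamil), any group of odd order acting on $P$ centralises
$\Omega_1(P)=Z(P)=P'\times I$. Since $P/\Omega_1(P)$ is a four-group, it induces a
group of order $1$ or $3$ on $P$. In particular $C_P(W)=\Omega_1(P)$.
\end{rem}

\begin{definition}\label{def:class}
A group $G$ belongs to $\FL$ if it has subgroups $N$ and $K$ with the following
properties.
\begin{itemize}[leftmargin=3em]
\item[($\FL1$)] $G=N\rtimes K$, where $N$ is a nilpotent Hall subgroup with modular
Sylow subgroups and $K$ is a batten group.
\item[($\FL2$)] On each Sylow subgroup of $N$, each batten of $K$ acts trivially or
avoids $L_9$.
\item[($\FL3$)] If a Sylow subgroup $Q$ of $K$ acts non-trivially on two different
Sylow subgroups $P$ and $R$ of $N$, then $C_Q(P)\ne C_Q(R)$.
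\item[($\FL4$)] Let $H$ and $J\ne1$ be abelian subgroups of $N$ of coprime orders
(so that $[H,J]=1$), where no non-trivial Sylow subgroup of $H$ is cyclic. Let
$L\le\Pot_K(H)$ be a cyclic group that normalises $J$ and satisfies
$\pi(L)=\pi(L/C_L(H))$ and $C_H(C_L(J))=1$. Put
\[\pi:=\{q\in\pi(L)\mid C_{O_q(L)}(H)<C_{O_q(L)}(J)\}.\]
Then $O_\pi(L)$ or $O_{\pi'}(L)$ centralises an element of $(HJ)^\#$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:batten}
Let $M$ be a subgroup of a batten group $K$, and let $k\in M^\#$ be a $q$-element.
\begin{enumerate}
\item $Z(M)$ is cyclic and $M/Z(M)$ is modular.
\item If $k\notin Z(M)$, then $k$ lies in a non-abelian batten $W\le M$ of $K$.
Moreover $Z(W)\le Z(M)$, and $Z(W)\le\erz k$ or $\erz k=\mathcal B(W)$.
\item If $k\in Z(M)$ and $k\in\erz{X,Y}$ with $X,Y\le M$, then $k\in X$ or $k\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $M$ is the coprime direct product of its intersections with the battens
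of $K$, and proper subgroups of battens are cyclic. If $W$ is a non-abelian batten,
then $L(W/Z(W))$ has length $2$. This gives (a) and (b). In (c), the same
description shows that $M$ has a normal $q$-complement $M_0$ and that every
$q$-subgroup of $M$ contains $k$ or lies in $\erz{k^q}$. So all subgroups of $M$
that miss $k$ lie in $M_0\erz{k^q}$, which misses $k$ as well.
\end{proof}

\section{The lattice $L_9$ and two constructions}

We keep the labels from the picture in the introduction. Three elements of a
lattice form a \textbf{diamond from $X$ to $Y$}, where $X\ne Y$, if any two of them
have meet $X$ and join $Y$.

\begin{lemma}\label{lem:simple}
A lattice homomorphism defined on $L_9$ is injective or constant. If its target is
modular, then it is constant.
\end{lemma}

\begin{proof}
A non-injective homomorphism collapses an edge of the diagram. If one edge of a
diamond collapses, then all six do, and the two diamonds of $L_9$ share the edge
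$DA$. The two remaining edges $EU$ and $UC$ are perspective to $DC$ and $ED$,
respectively. So all edges collapse. Finally $L_9$ is not modular, as it contains
the pentagon $\{E,S,A,U,F\}$.
\end{proof}

\begin{lemma}\label{lem:recognise}
Nine subgroups of a group form a copy of $L_9$, provided that $S,T,D$ is a diamond
from $E$ to $A$, that $A,B,C$ is a diamond from $D$ to $F$, and that
\[U\cap D=E,\qquad \erz{U,D}=C,\qquad \erz{S,U}=\erz{T,U}=F.\]
\end{lemma}

\begin{proof}
The other meets and joins follow from these. For instance
$S\cap B=S\cap A\cap B=S\cap D=E$ and $\erz{S,B}=\erz{S,D,B}=F$. So the subgroups
form a non-constant homomorphic image of $L_9$, and Lemma~\ref{lem:simple} applies.
\end{proof}

\begin{cor}\label{cor:modular}
An $L_9$-free $p$-group is modular.
\end{cor}

\begin{proof}
Otherwise it has one of the sections $F$ of order $p^3$ named in
Theorem~\ref{thm:iwasawa}(a). Take $E=1$, $D=Z(F)$, three maximal subgroups $A,B,C$
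with $A$ and $C$ elementary abelian, and distinct non-central subgroups $S,T\le A$
and $U\le C$ of order $p$. They form a copy of $L_9$.
\end{proof}

\begin{ex}\label{ex:diamond}
Let a cyclic group $Q\ne1$ act coprimely and faithfully on an $r$-group $R$, and
irreducibly on $R/\Phi(R)$. If $h\in R\setminus\Phi(R)$, then $R,Q,Q^h$ is a diamond
from $1$ to $RQ$. Indeed $Q$ is semiregular on $R/\Phi(R)$, so $Q\cap Q^h=C_Q(h)=1$,
and the $Q$-invariant group $R\cap\erz{Q,Q^h}$ contains $[h,Q]\nleq\Phi(R)$.
\end{ex}

Our first construction extends a diamond in a factor group to a copy of $L_9$.

\begin{lemma}\label{lem:diamond}
Let $D\ne1$ be an elementary abelian normal subgroup of $F$, and let $DX,B,DY$ be a
diamond from $D$ to $F$ with $X\cap D=Y\cap D=1$. Suppose that $X$ acts irreducibly
and semiregularly on $D$. If $D\le\Phi(F)$, or if $D$ is a Sylow subgroup of $F$
with $[D,Y]\ne1$, then $F$ is not $L_9$-free.
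\end{lemma}

\begin{proof}
We have $|D|\ge3$, and $X$ has $|D|$ conjugates under $D$. Any two of them form,
with $D$, a diamond from $1$ to $DX$. By Lemma~\ref{lem:recognise} with $U=Y$, it
suffices to find two conjugates $S$ and $T$ that each generate $F$ together with
$Y$.

If $d\in D$ and $\erz{X^d,Y}\ne F$, then $\erz{X^d,Y}$ is a complement to $D$, by
irreducibility. This cannot happen if $D\le\Phi(F)$. In the other case all
complements are conjugate under $D$, so at most $|C_D(Y)|$ of them contain $Y$, and
each contains only one $D$-conjugate of $X$. This leaves at least
$|D|-|C_D(Y)|\ge2$ suitable conjugates.
\end{proof}

The second construction uses graphs of linear maps.

\begin{lemma}\label{lem:module}
Let a cyclic $q$-group $Q$ act non-trivially on an elementary abelian $p$-group $P$,
where $p\ne q$. If $PQ$ is $L_9$-free, then $|C_P(Q)|\le2$, and each subgroup of $Q$
acts on $[P,Q]$ irreducibly or by scalars.
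\end{lemma}

\begin{proof}
We may suppose that $Q$ is faithful and does not act by scalars. As $L(Q)$ is a
chain, $P=V\oplus P_1$ with submodules $V$ and $P_1$, where $V$ is faithful and
irreducible.

Assume that $|P_1|\ge3$. Then $P_1$ has a submodule $D$ that is irreducible of order
at least $3$ or trivial of order $4$, and we can choose it so that $Q$ does not act
by scalars on $V\oplus D$. Since $V$ is faithful, $\dim D\le\dim V$. Fix a subspace
$V_0\le V$ of dimension $\dim D$. We claim that there are linear maps
$f,g\colon V_0\to D$, with $f-g$ bijective, whose graphs $S$ and $T$ each generate
the module $V\oplus D$.

If $D\not\cong V$, then every submodule of $V\oplus D$ is the sum of its two
projections, so it is enough that $f$, $g$ and $f-g$ are bijective. To achieve this,
identify $V_0$ and $D$ with the field of order $|D|\ge3$ and multiply by two
different non-zero elements. If $D\cong V$, then $\dim V\ge2$. We take a linear map
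$f$ that is not a module homomorphism and let $g-f$ be a module isomorphism. Then $S$
and $T$ are non-invariant complements to the irreducible module $D$, and the claim
follows again.

Choose $0\ne v\in V$ and put
\[E=1,\quad U=Q,\quad A=V_0\oplus D,\quad B=DQ^v,\quad C=DQ,\quad F=(V\oplus D)Q.\]
Example~\ref{ex:diamond} gives $B\cap C=D$ and $\erz{B,C}=F$. The other conditions of
Lemma~\ref{lem:recognise} follow from the claim and the irreducibility of $V$. This
is a contradiction.

Hence $P_1=C_P(Q)$ has order at most $2$, and $[P,Q]=V$. If $1\ne Q_1\le Q$, then
$C_V(Q_1)=0$. So the argument above, applied to $VQ_1$, shows that $Q_1$ acts on $V$
irreducibly or by scalars.
\end{proof}

\section{Groups with two or three prime divisors}\label{sec:few}

In this section $P$, $Q$ and $R$ are a $p$-group, a $q$-group and an $r$-group, for
distinct primes $p$, $q$ and $r$.

\begin{prop}\label{prop:two}
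If $P\rtimes Q$ is $L_9$-free and $[P,Q]\neq1$, then $Q$ is cyclic or isomorphic to
$Q_8$, and its action on $P$ avoids $L_9$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:modular}, $P$ and $Q$ are modular.

\step1 \emph{$Q$ is cyclic, or $Q\cong Q_8$ acts faithfully.}

\begin{subproof}
First assume that $Q\cong C_q\times C_q$, and let $D$ be a non-trivial irreducible
section of $P$. Then $|C_Q(D)|=q$. If $X$ and $Y$ are two other subgroups of order
$q$, then Lemma~\ref{lem:diamond} with $F=DQ$ and $B=DC_Q(D)$ gives a contradiction.

In general, choose $x\in Q\setminus C_Q(P)$ with $x^q\in C_Q(P)$. If some $w\in Q$ of
order $q$ lies outside $\erz x$, then $\erz{x,w}=\erz x\erz w$ by modularity, and
$\erz{x,w}/\erz{x^q}\cong C_q\times C_q$ acts non-trivially on $P$. We have just
excluded this. So $Q$ has a unique subgroup of order $q$ and is cyclic or generalised
quaternion. In the latter case $Q\cong Q_8$ by modularity, and $Z(Q)$ does not
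centralise $P$ because $Q/Z(Q)\cong C_2\times C_2$.
\end{subproof}

\step2 \emph{If $Q$ is cyclic, then its action avoids $L_9$.}

\begin{subproof}
Put $P_0:=[P,Q]$. We go through the two cases of Theorem~\ref{thm:iwasawa}(b).

In the first case $P/\Phi(P)$ has the $Q$-invariant quotient $P/\Omega_1(P)$ of order
$4$. By Lemma~\ref{lem:module}, $P/\Phi(P)$ is the sum of a non-trivial irreducible
module and a trivial module of order at most $2$. So the former summand maps
isomorphically onto $P/\Omega_1(P)$, and $|\Omega_1(P)|\le4$. Hence $Q$ induces a
group of order $3$. Moreover $P_0$ contains elements of order $4$, hence $\Phi(P)$,
so it is non-cyclic of order $8$ with $P_0\cap\Omega_1(P)=\Phi(P)$. Thus
$P_0\cong Q_8$, and the action has type (hamil).

In the second case $P_0'\le P_0^p$, and $P_0'\le P_0^4$ if $p=2$. Assume that
$\Phi(P_0)\ne1$. Passing to a quotient of $P_0Q$, we may suppose that $D:=\Phi(P_0)$
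is a minimal normal subgroup. Then $D$ is central in $P_0$, elementary abelian and
irreducible under $Q$, and $P_0$ is abelian if $p=2$. So $x\mapsto x^p$ induces a
module epimorphism $P_0/D\to D$. By Maschke's theorem some submodule $M/D$ is mapped
isomorphically onto $D$. Then $D=\Phi(M)$, and $Q$ acts non-trivially on $M/D$ because
$P_0=[P_0,Q]$. Factoring out $C_Q(M)$, we may suppose that $Q$ is faithful on
$D\cong M/D$. Now Example~\ref{ex:diamond} and Lemma~\ref{lem:diamond}, with $F=MQ$,
$X=Q$, $B=M$ and $Y=Q^h$ for some $h\in M\setminus D$, give a contradiction.

So $P_0$ is elementary abelian. If $C_P(Q)=1$, then the action has type (std) by
Lemma~\ref{lem:module}. Otherwise let $z\in C_P(Q)$ have order $p$. As $\erz z$
permutes with every subgroup of $P_0$, the group $P_0\erz z$ is elementary abelian.
Lemma~\ref{lem:module} now shows that $p=2$ and that each subgroup of $Q$ acts on
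$P_0$ irreducibly or trivially. The group $C_{P_0}(C_P(Q))$ is non-trivial and
$Q$-invariant, so $P=P_0\times C_P(Q)$. Finally $C_P(Q)$ is cyclic, by
Lemma~\ref{lem:module} applied to $P/\Phi(C_P(Q))$. The action has type (cent).
\end{subproof}

It remains to consider a faithful $Q\cong Q_8$. An element of order $4$ acts with
type (std), by (2), since $p$ is odd. It is not central in $Q$, so it is not a scalar
and acts irreducibly. Hence $|P|=p^2$ and $p\equiv3\pmod4$.
\end{proof}

\begin{lemma}\label{lem:kernels}
If $(P\times R)\rtimes Q$ is $L_9$-free and $Q$ centralises neither $P$ nor $R$, then
$C_Q(P)\ne C_Q(R)$.
\end{lemma}

\begin{proof}
Otherwise we can pass to a section in which $|Q|=q$ and both $P$ and $R$ are
non-trivial irreducible modules. Then Example~\ref{ex:diamond} and
Lemma~\ref{lem:diamond} give a contradiction, with $D=P$, $X=Q$, $B=P\times R$ and
$Y=Q^h$ for some $h\in R^\#$.
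\end{proof}

\begin{prop}\label{prop:three}
If $P\rtimes(R\rtimes Q)$ is $L_9$-free and $[P,R]\ne1\ne[R,Q]$, then $RQ$ is a
non-nilpotent batten whose action on $P$ avoids $L_9$ with type \textup{(NN)}. In
particular $P$ is elementary abelian of order $p^q$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:two} to $PR$ and $RQ$. It shows that $|R|=r$ or
$R\cong Q_8$, and that $Q$ is cyclic and irreducible on $R/\Phi(R)$, with $R=[R,Q]$.
It also shows that $R$ acts semiregularly on $V:=[P,R]/\Phi([P,R])$, and does so
irreducibly or by scalars. Put $Q_0:=C_Q(R)$. An element of $RQ$ that is a scalar on
$V$ commutes with $RQ$ modulo $C_{RQ}(V)$, and $R$ is faithful. So $R$ is irreducible,
and no element of $Q\setminus Q_0$ is a scalar.

Assume that $Q_0$ centralises $V$. Then Example~\ref{ex:diamond} and
Lemma~\ref{lem:diamond} give a contradiction in $VRQ/Q_0$, with $D=V$, $X=R$, $Y=Q$
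and $B=VQ^h$. So the $R$-invariant subspace $C_V(Q_0)$ is $0$. By
Lemma~\ref{lem:module}, each subgroup of $Q$ acts on $V$ irreducibly or by scalars. If
$Q_0$ were irreducible, then the non-abelian image of $RQ$, which centralises it,
would lie in a field. Thus $Q_0$ acts by scalars, non-trivially, and so $q\mid p-1$.
In particular $p$ is odd, and $P=V$ by Proposition~\ref{prop:two}.

Choose $y\in Q\setminus Q_0$ with $y^q\in Q_0$. Then $y$ is irreducible, is not a
scalar, and satisfies an equation $t^q-c=0$ with $c\in\mathbb F_p$. As $q\mid p-1$,
this polynomial is irreducible or splits into linear factors. Hence $\dim V=q$. If
$R\cong Q_8$, then $q=\dim V=2=r$, which is false. So $|R|=r$, and $R$ generates a
field of order $p^q$ in $\operatorname{End}(V)$. The group $Q/Q_0$ acts faithfully on
this field by conjugation. Therefore $|Q:Q_0|=q$ and $\Phi(Q)=Q_0\ne1$.
\end{proof}

\section{Affine actions}

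Throughout this section $G=N\rtimes K$ satisfies ($\FL1$) and ($\FL2$). A bar denotes
the projection $G\to K$. An element or subgroup of $G$ is \textbf{active at $p$} if
its image in $K$ does not centralise $O_p(N)$. For a prime $p$ at which $K$ is active
we put
\[P:=O_p(N),\qquad Z:=C_P(K),\qquad V:=P/Z,\]
and we write $V$ additively. The prime is dropped from the notation when it is fixed.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item $Z\le Z(G)$ and $V$ is elementary abelian. Active elements of $K$ fix no
non-zero vector, and each subgroup of $K$ acts on $V$ irreducibly or by scalars.
\item If $Z\ne1$, then $p=2$ and $P/P'=[P,K]/P'\times Z/P'$ with $Z/P'$ cyclic, and
each subgroup of $P$ contains $P'$ or lies in $Z$.
\item If $P$ is non-abelian, then $|K:C_K(P)|=3$.
\item The centre of an active batten of $K$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an active batten. By Definition~\ref{def:avoid} and
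Remark~\ref{rem:avoid}, $C_P(W)$ is central in $P$, the quotient $P/C_P(W)$ is
elementary abelian, and each element of $W$ of prime power order acts on this quotient
irreducibly or as a scalar. If $C_P(W)\ne1$, then $W$ or one of its Sylow subgroups
acts with type (cent) or (hamil). The other battens normalise $C_P(W)$, and they
centralise it because they then have odd order. So $C_P(W)=Z$ and $[P,W]=[P,K]$ for
every active batten $W$.

Every element of $K$ of prime power order lies in a batten. Such elements generate
each subgroup of $K$, and each active element has an active power of this kind. This
proves (a). Parts (b) to (d) can be read off from Definition~\ref{def:avoid} and
Remark~\ref{rem:avoid}.
\end{proof}

Let $n\mapsto[n]$ be the natural map $N\to P\to V$, and let $\Aff$ be $V$ regarded as
an affine space. Then $G$ acts on $\Aff$ by
\[v\cdot nk:=(v+[n])^k\qquad(n\in N,\ k\in K).\]
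The inactive elements are those that act as translations, and $K^a$ fixes the point
$[a]$ for each $a\in N$.

\begin{definition}
For $X\le G$, let $V_X\le V$ be the group of translations induced by $X$. Let
$\alpha(X)=\alpha_p(X)$ be the set of points of $\Aff$ that are fixed by some active
element of $X$.
\end{definition}

Both $V_X$ and $\alpha(X)$ grow with $X$, and both depend only on the permutation
group that $X$ induces on $\Aff$.

\begin{lemma}\label{lem:affine}
Let $X,Y\le G$.
\begin{enumerate}
\item $V_X=(X\cap P)Z/Z$, and this subspace is $\bar X$-invariant. If $X$ is inactive,
then $\alpha(X)=\varnothing$. Otherwise $\alpha(X)$ is an $X$-invariant coset of $V_X$.
\item If $Z=1$, or if $X$ and $Y$ are both active, then $V_{X\cap Y}=V_X\cap V_Y$.
\item Let $k\in\bar X\cap\bar Y$. If $\alpha_p(X)\cap\alpha_p(Y)\neq\varnothing$ for
every $p$ at which $k$ is active, then $k\in\overline{X\cap Y}$.
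\end{enumerate}
\end{lemma}

\begin{proof}
By Schur--Zassenhaus, $X=(X\cap N)\bar X^a$ and $Y=(Y\cap N)\bar Y^b$ with $a,b\in N$.

(a) As $\bar X^a$ fixes $[a]$, the translations in $X$ come from $X\cap N$, and the
$X$-orbit of $[a]$ is $[a]+V_X$. By Lemma~\ref{lem:local}(a), an active element has
exactly one fixed point in each non-empty invariant affine subspace. So
$\alpha(X)\subseteq[a]+V_X$. If $X$ is active, then equality holds, because each point
of this orbit is fixed by an $X$-conjugate of $\bar X^a$.

(b) This is clear if $Z=1$. Otherwise $p=2$, so active subgroups are irreducible on
$V$, and only the case $V_X=V_Y=V$ needs attention. Then $P=(X\cap P)Z$ and so
$[P,\bar X^a]\le X$. This subgroup of $[P,K]$ maps onto $V$, and hence equals $[P,K]$
by Lemma~\ref{lem:local}(b). In the same way $[P,K]\le Y$.

(c) We may multiply $a$ and $b$ on the right by elements of $X\cap N$ and $Y\cap N$,
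one prime at a time. So we can arrange that $[a]=[b]$ at every $p$ at which $k$ is
active. Then $ab^{-1}$ centralises $k$, and $k^a=k^b\in X\cap Y$.
\end{proof}

For scalar actions, homogeneous coordinates turn joins into sums. Let $\widehat X$ be
the subspace of $V\oplus\mathbb F_p$ spanned by $V_X\times\{0\}$ and
$\alpha(X)\times\{1\}$. By Lemma~\ref{lem:affine}(a), its vectors with last coordinate
$0$ and $1$ are exactly those in these two sets. We identify $V$ with $V\times\{0\}$.

\begin{lemma}\label{lem:sum}
If $\bar X$ and $\bar Y$ act on $V$ by scalars, then
$\widehat{\erz{X,Y}}=\widehat X+\widehat Y$.
\end{lemma}

\begin{proof}
Each $g\in\erz{X,Y}$ acts on $\Aff$ as $v\mapsto\lambda_gv+t_g$. Put
$c(g):=(t_g,1-\lambda_g)$. If $g$ is inactive, then $c(g)=(t_g,0)$. Otherwise $c(g)$ is
a non-zero multiple of $(o,1)$, where $o$ is the fixed point of $g$. So $\widehat M$ is
spanned by $c(M)$ for every $M\le\erz{X,Y}$. The assertion follows from
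$c(gh)=\lambda_hc(g)+c(h)$.
\end{proof}

\section{The first implication}

\begin{prop}\label{prop:first}
Every $L_9$-free group $G$ has subgroups $N$ and $K$ that satisfy
\textup{($\FL1$)}, \textup{($\FL2$)} and \textup{($\FL3$)}.
\end{prop}

\begin{proof}
Since $G$ has a Sylow tower, we can order $\pi(G)$ and choose Sylow subgroups $G_p$
such that later ones normalise earlier ones. Write $q\to p$ if $q$ is later than $p$
and $[G_p,G_q]\ne1$. If no arrow leaves $p$, then $G_p\unlhd G$. Let $N$ be the product
of these $G_p$, and let $K$ be the product of the others. The Sylow subgroups of $N$
are modular by Corollary~\ref{cor:modular}, and those of $K$ are cyclic or $Q_8$ by
Proposition~\ref{prop:two}.

Suppose that $q\to r$ with $r\in\pi(K)$, and choose $p$ with $r\to p$. By
Proposition~\ref{prop:three}, $G_rG_q$ is a batten and $G_p$ is elementary abelian of
order $p^q$. So $p\in\pi(N)$, and $q$ is determined by $r$. In particular, no path of
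two arrows lies within $\pi(K)$. If also $q\to r'$ with $r\ne r'\in\pi(K)$, then $G_r$
and $G_{r'}$ therefore commute, and both have centraliser $\Phi(G_q)$ in $G_q$. This
contradicts Lemma~\ref{lem:kernels}. Hence the arrows within $\pi(K)$ are pairwise
disjoint, and $K$ is a batten group. This is ($\FL1$), and ($\FL3$) is
Lemma~\ref{lem:kernels}.

For nilpotent battens, ($\FL2$) is Proposition~\ref{prop:two}. Let a non-nilpotent
batten $R\rtimes Q$ act non-trivially on $P=O_p(N)$. If $[P,R]\ne1$, then
Proposition~\ref{prop:three} applies. Otherwise the conjugates of $Q$ act on $P$
avoiding $L_9$, and $C_Q(P)\ne C_Q(R)=\Phi(Q)$ by Lemma~\ref{lem:kernels}. So
$Z(RQ)=\Phi(Q)$ does not centralise $P$, and the action has type (Cy).
\end{proof}

\begin{thm}\label{thm:first}
Every $L_9$-free group belongs to $\FL$.
\end{thm}

\begin{proof}
Take $N$ and $K$ from Proposition~\ref{prop:first}, and assume that $H$, $J$ and $L$
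violate ($\FL4$). Then $H\ne1$, since otherwise $L=1$. At each $p\in\pi(HJ)$, both
$O_\pi(L)$ and $O_{\pi'}(L)$ are active, and $O_p(HJ)$ meets $Z$ trivially and so embeds
in $V$. By Lemma~\ref{lem:local}(a), all non-trivial elements of $O_p(HJ)$ have the same
centraliser in $L$. We may therefore shrink $H$ and $J$, keeping their prime divisors,
so that the Sylow subgroups of $H$ have rank $2$ and those of $J$ are irreducible
under $L$.

Write $H=\erz a\times\erz b$, where $a$ and $b$ have the same order. This order is odd,
because $L$ acts non-trivially by scalars on each Sylow subgroup of $H$. The Sylow
subgroups of $J$ have order at least $3$, so there are $x,y\in J$ such that $x$, $y$ and
$xy^{-1}$ have non-trivial components in all of them. Each of these three elements
generates $J$ under $L$ and has centraliser $C_L(J)$ in $L$. Put
\[E:=C_L(HJ),\qquad D:=C_L(J),\qquad X_1:=O_\pi(L)E,\qquad X_2:=O_{\pi'}(L)E.\]
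The definition of $\pi$ gives $C_{X_1}(H)=E$ and $D\le X_1$. Moreover $X_1\cap X_2=E$,
and $D$ is active at every prime in $\pi(H)$ because $C_H(D)=1$. In particular $D\ne E$.
We check Lemma~\ref{lem:recognise} for $E$, $D$, $F:=HJL$ and
\begin{gather*}
S:=X_1^{ax},\qquad T:=X_1^{a^{-1}x},\qquad U:=\erz bX_2,\\
A:=\erz aX_1^x,\qquad B:=\erz{ab}L^y,\qquad C:=\erz bDX_2.
\end{gather*}

\emph{Intersections.} For $v,w\in HJ$ we have $L^v\cap L^w=C_L(vw^{-1})^w$. Since
$D=D^x$ and $C_{X_1}(a)=C_{X_1}(a^2)=E$, any two of $S,T,D$ intersect in $E$. Also
$U\cap D=X_2\cap D=E$. The same formula in $F/H\cong JL$ shows that the intersection of
any two of $A,B,C$ lies in $HD$. It contains $D$ and meets $H$ trivially, so it
equals $D$.

\emph{Joins.} If $X,X'\le L$ are active at $p$ and $v,w\in HJ$, then $[v]$ and $[w]$ lie
in $\alpha_p(\erz{X^v,X'^w})$. By Lemma~\ref{lem:affine}(a), $\erz{X^v,X'^w}$ therefore
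contains the $p$-part of $vw^{-1}$. It follows that any two of $S,T,D$ generate a group
that contains $a$, and so they generate $A$. Likewise $\erz{S,U}$ and $\erz{T,U}$ contain
$a$ and $x$, so they equal $F$, and hence $\erz{A,C}=F$. Finally $xy^{-1}\in\erz{A,B}$ and
$y\in\erz{B,C}$. Both of these joins contain $HL^y$, so they equal $F$. Clearly
$\erz{U,D}=C$.

We have found a copy of $L_9$, which is a contradiction.
\end{proof}

\section{The main result}

\begin{thm}\label{thm:second}
Every group in $\FL$ is $L_9$-free.
\end{thm}

\begin{proof}
Let $G=N\rtimes K$ be as in Definition~\ref{def:class}, and assume that
$\{E,S,T,D,U,A,B,C,F\}$ is a copy of $L_9$ in $L(G)$. We call these nine subgroups
\textbf{members}, and we say that a member $X$ \textbf{carries} $k\in K$ if $k\in\bar X$.
Put $\Gamma:=Z(\bar F)$. By Lemma~\ref{lem:batten}, $\Gamma$ is cyclic, and if
$k\in\Gamma$ has prime power order and is carried by the join of two members, then it is
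carried by one of them. We use this constantly.

\step1 \emph{$\Gamma\nleq\bar E$.}

\begin{subproof}
Assume that $\Gamma\le\bar E$. Let $X$ and $Y$ be members, and let $k\in\bar X\cap\bar Y$
have prime power order. If $k\notin\Gamma$, then Lemmas~\ref{lem:batten}(b)
and~\ref{lem:local}(d) show that $\Gamma$, and hence $E$, is active wherever $k$ is. At
these primes $\varnothing\ne\alpha(E)\subseteq\alpha(X)\cap\alpha(Y)$, so $X\cap Y$ carries
$k$ by Lemma~\ref{lem:affine}(c). This conclusion also holds if $k\in\Gamma$. Thus
$X\mapsto\bar X/\Gamma$ is a lattice homomorphism into the modular lattice
$L(\bar F/\Gamma)$, and Lemma~\ref{lem:simple} gives $\bar F=\bar E$.

Now $X=(X\cap N)E$ for every member $X$, and $E$ normalises $X\cap N$. Hence
$X\mapsto X\cap N$ embeds $L_9$ in the modular lattice $L(N)$, which is impossible.
\end{subproof}

Call a $q$-element $k\in\Gamma$ \textbf{critical} if $k\notin\bar E$ and $k^q\in\bar E$.
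By (1), critical elements exist.

\step2 \emph{If $k$ is critical, then there is exactly one prime $p=p(k)$ at which $k$ is
active and $E$ is not. If two members $X$ and $Y$ with $X\cap Y=E$ both carry $k$, then
$\alpha_p(X)$ and $\alpha_p(Y)$ are non-empty and disjoint.}

\begin{subproof}
Any two of $S,U,B$ have join $F$ and intersection $E$, so a pair $X,Y$ as in the statement
exists. For each such pair, Lemma~\ref{lem:affine}(c) gives a prime $p$ at which $k$ is
active and $\alpha_p(X)\cap\alpha_p(Y)=\varnothing$. Then $\alpha_p(E)=\varnothing$, so $E$
is inactive at $p$.

For uniqueness, let $Q$ be a Sylow $q$-subgroup of $K$ containing $k$. If $k$ is active at
$p$ and $E$ is not, then $k^q$ is inactive. Since $Q$ is cyclic or a faithfully acting
$Q_8$, it follows that $C_Q(O_p(N))=\erz{k^q}$. By ($\FL3$) this happens for only one $p$.
\end{subproof}

In (3) to (5), $k$ is critical and we work at the prime $p=p(k)$. If $A$ does not carry
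$k$, then $U$ and $B$ both do, and so by (2):
\begin{equation}\tag{$*$}
\text{if } k\notin\bar A,\text{ then }\alpha(U)\text{ and }\alpha(B)\text{ are non-empty and disjoint.}
\end{equation}

\step3 \emph{Suppose that $\bar F$ does not act by scalars on $V$. Then $A$ does not carry
$k$, the group $D$ is inactive, and $\alpha(S)=\alpha(T)=\alpha(A)\ne\varnothing$.}

\begin{subproof}
By (2), $\alpha(F)$ has more than one point, so $F$ fixes no point of $\Aff$. Either $B$
carries $k$ together with $S$ or $U$, or else $A$ and $U$ both carry $k$. So $\alpha(B)$ or
$\alpha(A)$ is a non-empty proper subset of $\Aff$, and therefore $V_D\ne V$.

Any two of $A,B,C$ generate $F$, so at most one of them acts by scalars on $V$. We can
thus write $\{A,B,C\}=\{X,Y,X'\}$ with $X$ and $Y$ active and irreducible. Then
$V_X,V_Y\in\{0,V\}$ and $V_X\cap V_Y=V_D$. Hence $V_D=0$, and we may suppose that $V_X=0$.

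Assume that $D$ is active. Then $\alpha(D)$ is a point $o$, and $X$ fixes $o$. So $Y$ does
not fix $o$, which forces $V_Y=V$. Now $V_{X'}=V_{X'}\cap V_Y=V_D=0$, so
$F=\erz{X,X'}$ fixes $o$. This is a contradiction.

Thus $D$ is inactive and acts trivially on $\Aff$. It follows that $S$, $T$ and $A$ induce
the same permutation group, so $\alpha(S)=\alpha(T)=\alpha(A)$. If $A$ carried $k$, then $S$
and $T$ would both carry it, as $D$ does not. This contradicts (2). So ($*$) applies. Since
$\erz{A,U}=\erz{A,B}$, it shows that $A$ acts non-trivially on $\Aff$.

It remains to show that $A$ is active, so assume that it is not. Then
$V_S=V_T=V_A\ne0=V_E$. By Lemma~\ref{lem:affine}(b) we have $Z\ne1$, and so $p=2$. The active
group $U$ is then irreducible, and ($*$) gives $V_U=0$. Put $E_0:=E\cap P$, and write
$M^*:=(M\cap P)/E_0$ for members $M$. Lemma~\ref{lem:local}(b), applied to $S\cap P$ and
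$T\cap P$, gives $P'\le E_0\le Z$ and
\[P/E_0=V_0\times Z/E_0,\]
where $V_0:=[P,K]E_0/E_0$ is elementary abelian and $Z/E_0$ is cyclic.

As $A$ is inactive, its Sylow subgroup $A\cap P$ is a direct factor. So $S^*,T^*,D^*$ is a
diamond from $1$ to the abelian group $A^*$, and these three groups are isomorphic. Now
$D^*\le Z/E_0$ is cyclic and contains the only involution of $Z/E_0$. Hence $U^*=1$, and
$S^*$ meets $Z/E_0$ trivially and is therefore elementary abelian. It follows that $A^*$ is a
four-group in $V_0\times D^*$, so one of $S^*$ and $T^*$, say $S^*$, lies in $V_0$. Then the
normal subgroup $[P,K]E_0O_{2'}(N)K$ of $G$, whose index is a power of $2$, contains $S$ and
$U$ but not $D$. This contradicts $D\le\erz{S,U}$.
\end{subproof}

\step4 \emph{Suppose that $\bar F$ acts by scalars on $V$. Then $A$ is active. If $A$ carries
$k$, then $U$ does not, $\dim V\ge2$ and $\alpha(U)\cap\alpha(B)\ne\varnothing$.}

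\begin{subproof}
Here $p$ is odd and $Z=1$. For a member $X$ put $d(X):=\dim\widehat X-\dim V_E$. If
$X\cap Y=E$, then $\widehat X\cap\widehat Y\cap V=V_E$, and so Lemma~\ref{lem:sum} gives
\[d(\erz{X,Y})=d(X)+d(Y)-\varepsilon(X,Y).\]
Here $\varepsilon(X,Y)$ is $1$ if $\alpha(X)$ meets $\alpha(Y)$, and $0$ otherwise. Comparing
$F=\erz{A,U}$ with $F=\erz{S,U}=\erz{T,U}$, we get
\begin{equation}\tag{$**$}
d(A)\le d(S)+\varepsilon(A,U)\quad\text{and}\quad d(A)\le d(T)+\varepsilon(A,U).
\end{equation}
So if $\varepsilon(A,U)=0$, then $\widehat S=\widehat A=\widehat T$ and $V_A=V_S\cap V_T=V_E$.
If $A$ were inactive, this would give $\widehat A=V_E$ and $\widehat U=\widehat F=\widehat B$,
contrary to ($*$).

Now let $A$ carry $k$. Then two of $S,T,D$ carry $k$, so by (2) the set $\alpha(A)$ contains
two different cosets of $V_E$. Thus $V_A\ne V_E$ and $\varepsilon(A,U)=1$. By (2), $U$ does
not carry $k$. Hence $S$, $T$ and $B$ do, and $\varepsilon(S,T)=\varepsilon(S,B)=0$. So
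$d(A)=d(S)+d(T)$ with both summands positive, and ($**$) yields $d(S)=d(T)=1$ and $d(A)=2$.
From $F=\erz{A,U}=\erz{S,B}$ we then obtain
\[d(U)=d(B)=d(F)-1,\qquad\text{and so}\qquad \varepsilon(U,B)=d(F)-2.\]

Assume that $d(F)=2$. Then $\widehat A=\widehat F$, and $V_B=V_E$ because $B$ is active with
$d(B)=1$. Hence $V_C=V_A\cap V_C=V_D=V_E$ and $d(C)\le1$. Now
$\widehat B+\widehat C=\widehat F$ forces $\widehat D\le\widehat B\cap\widehat C=V_E$. But then
$\widehat A=\widehat S+\widehat D=\widehat S$, which is false. So $d(F)=3$, and therefore
$\dim V\ge2$ and $\varepsilon(U,B)=1$.
\end{subproof}

\step5 \emph{If $A$ carries $k$, then $\bar U\cap\Gamma$ is active. Otherwise
$\bar A\cap\Gamma$ is active.}

\begin{subproof}
Let $X:=U$ in the first case and $X:=A$ in the second. By (3) and (4), $X$ carries an active
element $g$ of prime power order. Assume that $\bar X\cap\Gamma$ is inactive. Then
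$g\notin\Gamma$, so $g$ lies in a non-abelian batten $W\le\bar F$. Its centre is active and
lies in $\Gamma$, so $Z(W)\nleq\bar X$. By Lemma~\ref{lem:batten}(b),
$\erz g=\mathcal B(W)=W'$. Moreover $\bar X\cap W$ is cyclic, so $g\in Z(\bar X)$.

Since $W'$ is active, $\bar F$ does not act by scalars. So (3) applies and $X=A$. As $D$ is
inactive, Lemma~\ref{lem:batten}(c) with $M=\bar A$ shows that $S$ and $T$ both carry $g$. Now
$\erz g$ is a Sylow subgroup of $K$ of prime order, so by ($\FL3$) it is active only at $p$.
There $\alpha(S)=\alpha(T)\ne\varnothing$, and Lemma~\ref{lem:affine}(c) gives $g\in\bar E$.
But $E$ is inactive.
\end{subproof}

We now assemble a violation of ($\FL4$). For each prime $q$ with $O_q(\Gamma)\nleq\bar E$,
choose a critical $q$-element $k_q$. It lies in every subgroup of $O_q(\Gamma)$ that is not
contained in $\bar E$. Define
\begin{align*}
\pi_1&:=\{q\mid k_q\text{ exists and lies in }\bar A\},&
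\sigma&:=\{p(k_q)\mid q\in\pi_1\},& H&:=O_\sigma(N),\\
\pi_2&:=\{q\notin\pi_1\mid [H,O_q(\Gamma)]\ne1\},&
\rho&:=\{p(k_q)\mid q\in\pi_2\},& J&:=[O_\rho(N),K].
\end{align*}
Note that $k_q$ exists for $q\in\pi_2$, because $\bar E$ centralises $H$. Let $L$ be the cyclic
group $O_{\pi_1}(\Gamma)\times O_{\pi_2}(\Gamma)$.

\step6 \emph{The sets $\sigma$ and $\rho$ are non-empty and disjoint, and both $O_{\pi_1}(L)$ and
$O_{\pi_2}(L)$ are active at every prime in $\sigma\cup\rho$.}

\begin{subproof}
Let $k$ be critical and $p=p(k)$, and let $X\in\{U,A\}$ be as in (5). Some Sylow $q$-subgroup of
$\bar X\cap\Gamma$ is active at $p$. It does not lie in $\bar E$, so $X$ carries $k_q$. If $X=A$,
then $q\in\pi_1$. If $X=U$, then $p\in\sigma$, and $q\notin\pi_1$ by (3) and (4) applied to
$k_q$; so $q\in\pi_2$.

Thus $O_{\pi_1}(L)$ is active at $p(k)$ whenever $k\notin\bar A$, and $O_{\pi_2}(L)$ is active at
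every prime in $\sigma$. The remaining activity statements hold by definition. Since critical
elements exist, it follows that $\pi_1\ne\varnothing$, and then that $\pi_2\ne\varnothing$.
Finally, $\alpha_p(U)$ meets $\alpha_p(B)$ for $p\in\sigma$, by (3) and (4), but not for
$p\in\rho$, by ($*$).
\end{subproof}

By (3) and (4), the Sylow subgroups of $H$ are elementary abelian and non-cyclic, and $L$ acts on
them by scalars. So $L\le\Pot_K(H)$, and $\pi(L)=\pi(L/C_L(H))$ by construction. For $p\in\rho$,
step (6) and Lemma~\ref{lem:local}(c) show that $O_p(N)$ is abelian, so $O_p(J)\cong V$. Hence
$J\ne1$ is abelian and $L$-invariant, and its order is coprime to $|H|$.

The group $E$ is inactive at all primes in $\sigma\cup\rho$. By the uniqueness in (2), $k_q$
therefore centralises $J$ but not $H$ if $q\in\pi_1$, and it centralises $H$ but not $J$ if
$q\in\pi_2$. As $L$ is cyclic, the set $\pi$ in ($\FL4$) is $\pi_1$. Moreover $C_L(J)$ is active
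at every prime in $\sigma$, so $C_H(C_L(J))=1$ by Lemma~\ref{lem:local}(a). But (6) and the same
lemma show that neither $O_\pi(L)$ nor $O_{\pi'}(L)$ centralises an element of $(HJ)^\#$. This
contradicts ($\FL4$).
\end{proof}

\begin{mainthm}
The finite $L_9$-free groups are precisely the groups in $\FL$.
\end{mainthm}

\begin{proof}
Combine Theorems~\ref{thm:first} and~\ref{thm:second}.
\end{proof}

\end{document}
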